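\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\begin{abstract}
Let
\[
\cH=\begin{bmatrix}-\Delta+\mu-V_1&-V_2\\ V_2&\Delta-\mu+V_1\end{bmatrix}
\]
on $\R^2$, where $\mu>0$ and $V_1,V_2$ are real Kato class potentials with
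$\int\log(2+|x|)|V_j|\,dx<\infty$. Under a nondegeneracy condition that holds for
linearizations around NLS ground states, we prove that $e^{it\cH}P_c$ maps $L^1$ to
$L^\infty$ with norm $O(|t|^{-1})$ if and only if there is no p-wave resonance at the
thresholds. Embedded and threshold eigenvalues are allowed. We also determine exactly when
the logarithmically weighted bound with rate $|t|^{-1}\log^{-2}|t|$ holds. The logarithm in the
hypothesis cannot be replaced by any weight of smaller order. Scalar Schr\"odinger
operators are included as a special case.
\end{abstract}

\title[Dispersive estimates under optimal conditions]{Dispersive estimates for matrix
Schr\"odinger operators in dimension two under optimal decay and threshold conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The kernel of the free Schr\"odinger evolution on $\R^2$ has modulus $(4\pi|t|)^{-1}$, so that
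\[
\|e^{-it\Delta}f\|_\infty\les|t|^{-1}\|f\|_1 .
\]
A basic question is how much decay a real potential needs for such a bound to persist for
$H=-\Delta+V$, once the eigenfunctions are projected away. In dimensions one and three,
scaling critical conditions are known to suffice. On the line one needs only
$\la x\ra V\in L^1$, where $\la x\ra=(1+|x|^2)^{1/2}$, see \cite{GS,EKMT}. On $\R^3$, Beceanu and
Goldberg \cite{BG} treated a global Kato class in the absence of resonances.

The two dimensional results known to us assume $|V|\les\la x\ra^{-\beta}$ with $\beta$ more than
a full power above the critical value $2$. Schlag \cite{Sc} obtained the rate $|t|^{-1}$ for
$\beta>3$ when zero energy is regular. Under the same hypotheses Erdo\u{g}an and Green
\cite{EGw} obtained Murata's rate $|t|^{-1}\log^{-2}|t|$, see \cite{Mur}, with logarithmic weights.
Larger classes of potentials were treated by Moulin \cite{Mou} at high energies and by Beceanu
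\cite{Bec} for the wave equation.

Obstructions at zero energy were studied in \cite{EGo,Top}. An s-wave resonance alone does not
affect the rate $|t|^{-1}$. For a zero eigenvalue alone, \cite{EGo} gives this rate between
polynomially weighted spaces. For rapidly decaying potentials, Yajima \cite{Yaj} showed that the
wave operators are bounded on $L^p$ for all $1<p<\infty$ exactly when there is no p-wave
resonance. Cheng, Miao and Yao \cite{CMY} recently settled the endpoints $p=1,\infty$ for
$\beta>8$. Their theorem yields the $L^1\to L^\infty$ bound in the presence of a zero eigenvalue,
provided that there is an s-wave resonance, there is no p-wave resonance, and the harmonic
second moments of $V\psi$ vanish for all zero energy eigenfunctions $\psi$. In the other eigenvalue
cases the wave operators are unbounded on $L^\infty$.

We work with the non-selfadjoint operator
\begin{equation}\label{H}
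\cH=\begin{bmatrix}-\Delta+\mu&0\\0&\Delta-\mu\end{bmatrix}+V,\qquad
V=\begin{bmatrix}-V_1&-V_2\\V_2&V_1\end{bmatrix},\qquad\mu>0,
\end{equation}
which governs small perturbations of an NLS standing wave. Put
\[
\ell(x)=\log(2+|x|),\qquad w=\ell^2,\qquad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
With $P_c$ the projection that removes the point spectrum, Erdo\u{g}an and Green \cite{EGm} proved
\begin{align}
\|e^{it\cH}P_cf\|_\infty&\les\frac1{|t|}\|f\|_1,\label{disp}\\
\|w^{-1}e^{it\cH}P_cf\|_\infty&\les\frac1{|t|\log^2|t|}\|wf\|_1,\qquad|t|>2.\label{wdisp}
\end{align}
Their hypotheses are: A1) $-\sigma_3V\ge0$; A2) $L_-=-\Delta+\mu-V_1+V_2\ge0$; A3) $\beta>3$;
A4) no embedded eigenvalues; A5) regularity of the thresholds $\pm\mu$. Toprak \cite{Top}
extended \eqref{disp} to the case of an s-wave resonance, keeping A1)--A4).

We replace these hypotheses by the following two.

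\smallskip
\noindent B1) $V_1,V_2$ are real, $\int\ell\,|V|\,dx<\infty$, and $V$ satisfies the local Kato condition
\[
\lim_{\delta\to0}\sup_x\int_{|x-y|<\delta}\big|\log|x-y|\big|\,|V(y)|\,dy=0 .
\]
B2) For real $E$ with $|E|\ge\mu$, the form $\la\sigma_3\cdot,\cdot\ra$ is nondegenerate on $\ker(\cH-E)$.

\smallskip
Condition B1) holds if $|V|\les\la x\ra^{-2}\ell(x)^{-\gamma}$ with $\gamma>2$, and in particular for
all $\beta>2$. Condition B2) is vacuous under A4) and A5). It also follows from A2) alone, by a
standard computation. Indeed, let $\cH\psi=E\psi$, $a=\psi_1+\psi_2$ and $b=\psi_1-\psi_2$. Then
$L_-b=Ea$ and $(L_--2V_2)a=Eb$. Hence $E\la\sigma_3\psi,\psi\ra=\la L_-b,b\ra$, and this vanishes only if $a=b=0$.

Let $\cN$ be the space of bounded distributional solutions of $\cH\psi=\mu\psi$. Regularity of
the threshold amounts to $\cN=\{0\}$. A function $\psi\in\cN$ is an \emph{s-wave resonance} if it
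does not tend to zero at infinity. It is a \emph{p-wave resonance} if it tends to zero but is not in
$L^2$. Since $\sigma_1\cH\sigma_1=-\cH$, the threshold $-\mu$ needs no separate discussion.

If $z$ is an isolated eigenvalue, $P_z$ denotes the Riesz projection. If $z$ is an eigenvalue in the
essential spectrum, $P_z$ denotes the projection onto $\ker(\cH-z)$ that is orthogonal for
$\la\sigma_3\cdot,\cdot\ra$. We set $P_c=I-\sum_zP_z$.

\begin{theorem}\label{thm:main}
Assume B1) and B2).
\begin{enumerate}
\item[(i)] If there is no p-wave resonance, then $\cH$ has finitely many eigenvalues, each $P_z$
has finite rank, and \eqref{disp} holds for all $t\ne0$.
\item[(ii)] If every $\psi\in\cN$ is $O(\la x\ra^{-3})$, in particular if $\cN=\{0\}$, then
\begin{equation}\label{kernel}
|e^{it\cH}P_c(x,y)|\les\frac{w(x)+w(y)}{|t|\log^2|t|},\qquad|t|>2,
\end{equation}
and therefore \eqref{wdisp} holds.
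\item[(iii)] Both conditions are necessary. If there is a p-wave resonance, then \eqref{disp} and
\eqref{wdisp} fail with $I-P$ in place of $P_c$, for every finite rank projection $P$ commuting with
$e^{it\cH}$. If there is none and \eqref{wdisp} holds, then every $\psi\in\cN$ is $O(\la x\ra^{-3})$.
\end{enumerate}
\end{theorem}

The weight $\ell$ in B1) is optimal, even for regular thresholds.

\begin{theorem}\label{thm:sharp}
Let $\omega\ge0$ be continuous on $[0,\infty)$, with $\omega(s)=o(\log s)$ as $s\to\infty$. There is a
smooth real radial $V_1$ with
\[
|V_1(x)|\les\la x\ra^{-2}\ell(x)^{-2},\qquad\int\omega(|x|)|V_1(x)|\,dx<\infty,
\]
such that, for $V_2=0$, we have $L_-\ge0$, $\cN=\{0\}$, the operator $\cH$ has no eigenvalues, and both
\eqref{disp} and \eqref{wdisp} fail.
\end{theorem}

Taking $V_2=0$ and $\mu$ large makes B2) automatic. Thus both theorems hold for the scalar operator
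$-\Delta-V_1$, with no spectral hypothesis. For the linearization around an NLS ground state, B1) and
A2) hold, see \cite{EGm}, so only the threshold remains to be examined. For pure power
nonlinearities A4) was recently proved by Kim \cite{Kim}; we do not need it. We do not treat
operators that violate B2), and we make no claim that the local Kato condition is necessary.

The proof uses a family of norms on functions of the spectral parameter. These norms control the
oscillatory integral in Stone's formula and behave well under products, so that no derivative of the
resolvent has to be paid for by decay of $V$. The idea of inverting in an algebra adapted to the
evolution comes from the Wiener algebra arguments of \cite{GS,BG,EKMT}. We remove the logarithmic
singularity of the free resolvent by a rank one perturbation, and then sum a Born series for all but a
finite rank part of the potential. This leaves a finite matrix, whose kernel we split according to
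the classification of Jensen and Nenciu \cite{JN}.

\section{Spectral Theory of the Matrix Operator}

We write $\log^-s=\max(0,-\log s)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. A \emph{test function} is
a bounded function with compact support. We put $f^\top g=\int f\cdot g\,dx$, without conjugation,
and $fg^\top$ is the corresponding rank one operator. For an integral operator $K$, the operators
$\ol K$ and $\Im K$ are defined entrywise on the kernel, and $K^\top(x,y)=K(y,x)^\top$.

Let $U=\sigma_3V$, a real symmetric matrix, and let
\[
q=|U|+\la x\ra^{-3},\qquad\|f\|_\cK=\sup_x\int\big(\ell(y)+\log^-|x-y|\big)|f(y)|\,dy .
\]
By B1) and dominated convergence,
\begin{equation}\label{tight}
\|q\|_\cK<\infty,\qquad\|q\mathbf 1_{A_n}\|_\cK\to0\quad\text{whenever }\mathbf 1_{A_n}\to0\text{ a.e.}
\end{equation}
Hence $U$ is a limit in $\|\cdot\|_\cK$ of test functions, and therefore of compactly supported dyadic
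step functions. The Schur test gives $\|U\|_{H^1\to H^{-1}}\les\|U\|_\cK$, so $U:H^1\to H^{-1}$ is
compact. We define $\cL=-\Delta+\mu+U$ as a form sum and put $\cH=\sigma_3\cL$. Off
$(-\infty,-\mu]\cup[\mu,\infty)$, the operator $\cH-z$ is Fredholm of index zero.

For large $c$, the operator $\sigma_3(\cL+c)$ is selfadjoint on $H^1$ with the inner product
$\la(\cL+c)\cdot,\cdot\ra$, and on $H^{-1}$ with the dual one. By interpolation and bounded
perturbation, $e^{it\cH}$ is a strongly continuous group on $L^2$. In particular the spectrum lies in a
horizontal strip. By the analytic Fredholm theorem, it consists off the two half lines of isolated
eigenvalues of finite algebraic multiplicity.

We will use that $\psi$ is in the domain of $\cH$ if $\psi\in L^2\cap L^\infty$ and $\cL\psi\in L^2$
as a distribution. Indeed, then $\Delta\psi\in L^1+L^2$, and mollifying gives $\psi\in H^1$.

Let $\Sigma=\{\lambda:0\le\Im\lambda\le\sqrt\mu\}$. We work with the symmetric kernel
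\[
G(\lambda)=\big(\cL-(\mu+\lambda^2)\sigma_3\big)^{-1}=(\cH-\mu-\lambda^2)^{-1}\sigma_3,\qquad\Im\lambda>0,
\]
and its boundary values. For $U=0$ and $\lambda\in\Sigma\setminus\{0\}$ it equals
\begin{gather*}
G_0(\lambda)(x,y)=\diag\big(r(\lambda|x-y|),\ \tilde r(\lambda,|x-y|)\big),\\
r(s)=\frac i4H_0^{(1)}(s),\qquad\tilde r(\lambda,d)=\frac1{2\pi}K_0\big(d\sqrt{2\mu+\lambda^2}\big).
\end{gather*}
We have $G_0(-\ol\lambda)=\ol{G_0(\lambda)}$. For $\lambda>0$, with $M_{11}=\diag(1,0)$ and $d\theta$
the normalized measure on the circle,
\begin{equation}\label{ImG0}
\Im G_0(\lambda)(x,y)=\tfrac14j(\lambda(x-y))M_{11},\qquad j(z)=J_0(|z|)=\int_{S^1}e^{iz\cdot\theta}d\theta .
\end{equation}

The potential has no power decay to spare, so the decay of solutions will come from the smallness of its tail.

\begin{lemma}\label{lem:boot}
Let $m>0$, and let $g\ge0$ be bounded. Suppose that, for large $|x|$,
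\[
g(x)\les\int\Big[\min\Big(1,\frac{\la y\ra}{\la x\ra}\Big)^m\ell(y)+\log^-|x-y|\Big]q(y)g(y)\,dy .
\]
Then $g\les\la x\ra^{-m}$.
\end{lemma}

\begin{proof}
Let $\rho(x)=\min(\la x\ra,K)^m$. Then $\rho(x)\min(1,\la y\ra/\la x\ra)^m\le\rho(y)$, and
$\rho(x)\les\rho(y)$ if $|x-y|\le1$. Hence, uniformly in $K\ge1$,
\[
\|\rho g\|_\infty\le C_R\|g\|_\infty+C\|q\mathbf 1_{|y|>R}\|_\cK\|\rho g\|_\infty .
\]
By \eqref{tight} the last term can be absorbed if $R$ is large. Now let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:thr}
Let $\psi\in\cN$ and $f=-(U\psi)_1$. Then $\int f=0$, and there is a constant $c_\psi$ such that
\begin{equation}\label{logpot}
\psi_1(x)=c_\psi-\frac1{2\pi}\int\log|x-y|f(y)\,dy,\qquad\lim_{|x|\to\infty}\psi(x)=(c_\psi,0).
\end{equation}
If $c_\psi=0$, then $|\psi|\les\la x\ra^{-1}$. If $\psi\in L^2$, then $\int yf(y)\,dy=0$ and
$|\psi|\les\la x\ra^{-2}$. If in addition $\int(\theta\cdot y)^2f(y)\,dy$ is independent of
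$\theta\in S^1$, then $|\psi|\les\la x\ra^{-3}$.
\end{lemma}

\begin{proof}
We have $-\Delta\psi_1=f$ and $\psi_2=-(-\Delta+2\mu)^{-1}(U\psi)_2$. A harmonic function of
logarithmic growth is constant, which gives the formula for $\psi_1$. Identify $\R^2$ with $\C$. For $|x|\ge2$,
\[
\big|\log|1-y/x|\big|\les\ell(y)+\log^-|x-y| .
\]
By \eqref{tight}, both $\int\log|1-y/x|f(y)\,dy$ and $\psi_2(x)$ tend to zero at infinity. Since $\psi_1$
is bounded, we get $\int f=0$ and the limit in \eqref{logpot}.

Let $c_\psi=0$ and $m\ge1$. Suppose that $|\psi|\les\la x\ra^{1-m}$ and that $f$ annihilates the harmonic
polynomials of degree less than $m$. In \eqref{logpot} we may then replace $\log|x-y|$ by
$\log|1-y/x|+\Re\sum_{1\le n<m}(y/x)^n/n$. For $|x|\ge2$ this kernel is bounded by a multiple of
\[
\Big(\frac{\la y\ra}{\la x\ra}\Big)^{m-1}\Big[\min\Big(1,\frac{\la y\ra}{\la x\ra}\Big)\ell(y)+\log^-|x-y|\Big],
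\]
and so is $\tilde r(0,|x-y|)$. Lemma~\ref{lem:boot} with exponent one, applied to
$\la x\ra^{m-1}|\psi|$, gives $|\psi|\les\la x\ra^{-m}$.

The case $m=1$ is the first decay claim. It implies $\hat f\in C^1$. If $\psi\in L^2$, then
$\hat f/|\xi|^2\in L^2$, which forces $\nabla\hat f(0)=0$. The cases $m=2,3$ give the remaining claims.
\end{proof}

The next lemma is a version of Agmon's bootstrap \cite{Ag}; see \cite{IS} for other classes of rough potentials.

\begin{lemma}\label{lem:eig}
We have $\ker(\cH-\mu)=\cN\cap L^2$. For $\lambda_0>0$, the space $\ker(\cH-\mu-\lambda_0^2)$
consists of the bounded solutions of $\psi=-G_0(\lambda_0)U\psi$, and these are $O(\la x\ra^{-3})$.
If $\lambda_0\ge0$ and $\psi\in\ker(\cH-\mu-\lambda_0^2)$, then
\begin{equation}\label{LS}
\psi=-G_0(\lambda)\big(U\psi+(\lambda^2-\lambda_0^2)\sigma_3\psi\big),\qquad\lambda\in\Sigma\setminus\{0\}.
\end{equation}
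\end{lemma}

\begin{proof}
An eigenfunction satisfies $\psi+(-\Delta+c)^{-1}U\psi\in H^2\subset H^1\cap L^\infty$. For large $c$,
the operator $(-\Delta+c)^{-1}U$ is a strict contraction on $L^\infty$, and on $H^1$ normed by
$\|(-\Delta+c)^{1/2}\cdot\|_2$. So eigenfunctions are bounded, and the first claim follows.

Identity \eqref{LS} is clear for $\Im\lambda>0$. If $\lambda_0>0$, take $\lambda^2=\lambda_0^2+i\eps$. Since
$\eps G_0(\lambda)\to0$ strongly on $L^2$, we get $\psi=-G_0(\lambda_0)U\psi$.

Conversely, let $\psi$ be a bounded solution of this equation, and let $f=-(U\psi)_1$. The number
$\la G_0U\psi,U\psi\ra=-\la\psi,U\psi\ra$ is real. By \eqref{ImG0}, $\hat f$ vanishes on the circle of radius $\lambda_0$.
Fix $x$ and rotate so that $x=(|x|,0)$. If $|y|\le|x|/2$, then $x-y$ has polar angle
$|\alpha|\le\pi/6$. Sommerfeld's integral reads
\[
r(\lambda_0|x-y|)=\frac i{4\pi}\int e^{i\lambda_0|x-y|\cos(\tau-\alpha)}\,d\tau,
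\]
along the polygonal path through $-\frac\pi2+i\infty$, $-\frac\pi2$, $\frac\pi2$, $\frac\pi2-i\infty$.
Choose $\eta\in C_c^\infty(-\frac\pi2,\frac\pi2)$ equal to one on $[-\frac\pi3,\frac\pi3]$, and put
\[
b_x(y)=\frac i{4\pi}\int\eta(\tau)e^{i\lambda_0(x-y)\cdot(\cos\tau,\sin\tau)}d\tau,\qquad y\in\R^2 .
\]
Then $|b_x|\les1$ and $\int b_xf=0$. On the part of the path where $\eta\ne1$, the exponential has
modulus at most one and $|\sin(\tau-\alpha)|\gtrsim\cosh\Im\tau$. Integrate by parts three times
along the path; the terms at the corners cancel by analyticity. This gives
\[
r(\lambda_0|x-y|)-b_x(y)=O(|x|^{-3}),\qquad|y|\le|x|/2 .
\]
For other $y$ the difference is $O(1+\log^-|x-y|)$. As $\tilde r$ decays exponentially,
Lemma~\ref{lem:boot} gives $|\psi|\les\la x\ra^{-3}$. In particular $\psi$ is an eigenfunction.

Thus $|\psi|\les\la x\ra^{-2}$ in all cases, and \eqref{LS} extends to real $\lambda\ne0$ by dominated convergence.
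\end{proof}

We also need Stone's formula. For operators without embedded or threshold eigenvalues, and with
pointwise decay of $V$, it is due to Erdo\u{g}an and Schlag \cite{ES}. The version below is proved in
Section~\ref{sec:high}.

\begin{prop}\label{prop:stone}
Assume B1), B2), and that there is no p-wave resonance. Then $\cH$ has finitely many eigenvalues,
each $P_z$ has finite rank, and $G(\lambda)$ has boundary values for all but finitely many $\lambda>0$.
Weakly on test functions,
\begin{gather}
e^{it\cH}P_c=\lim_{\eps\downarrow0}\big[S_\eps(t)+\sigma_1S_\eps(-t)\sigma_1\big],\label{stone}\\
S_\eps(t)=\frac2\pi\int_0^\infty e^{it(\mu+\lambda^2)-\eps(\mu+\lambda^2)^2}\lambda\,\Im G(\lambda)\,\sigma_3\,d\lambda .\notag
\end{gather}
\end{prop}

\begin{theorem}\label{thm:osc}
Under the same assumptions, $|S_\eps(t)(x,y)|\les|t|^{-1}$. If every $\psi\in\cN$ is $O(\la x\ra^{-3})$, then also
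\[
|S_\eps(t)(x,y)|\les\frac{\ell(x)\ell(y)}{|t|\log^2|t|},\qquad|t|>2,\quad|x-y|\le|t|^{1/2}.
\]
The constants do not depend on $\eps$.
\end{theorem}

These two statements imply parts (i) and (ii) of Theorem~\ref{thm:main}, because
$\log^2|t|\les w(x)+w(y)$ when $|x-y|>|t|^{1/2}$.

\section{Oscillatory Norms and the Free Resolvent}

We write $f=\tO(g)$ if $|s^nf^{(n)}(s)|\les_ng(s)$ for all $n\ge0$. For an interval $I\subset(0,\infty)$, let
\[
\|a\|_{S(I)}=\sum_{n=0}^2\sup_I|\lambda^na^{(n)}(\lambda)|+\int_I|a'(\lambda)|\,d\lambda .
\]
This norm is dilation invariant and, up to a constant, submultiplicative.

\begin{defin}
Let $d\ge0$. A $d$-atom on $I$ is a function
\[
e^{is\lambda}p_{d,\rho}(\lambda)a(\lambda),\qquad p_{d,\rho}(\lambda)=\frac{(1+\lambda d)^{1/4}}{(1+\lambda\rho)^{3/4}},
\]
where $s\in\R$, $\rho\ge\max(d,|s|)$ and $\|a\|_{S(I)}\le1$. The norm $\|\cdot\|_{d,I}$ has as its unit
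ball the closed convex hull of the $d$-atoms, in the topology of locally uniform convergence on $I$.
The norm $\|\cdot\|_{*,I}$ is defined in the same way, using the atoms for all $d\ge0$ together.
\end{defin}

One should think of $\rho$ as the length of a path in the Born series, and of $d$ as the distance
between its endpoints. We omit $I$ when it is clear, and we take norms of matrices entrywise. The norms
are invariant under conjugation, and
\begin{equation}\label{triv}
\sup|F|\le\|F\|_*\le\|F\|_d,\qquad|F(\lambda)|\le\frac{\|F\|_d}{(1+\lambda d)^{1/2}},\qquad\|a\|_0\le\|a\|_S .
\end{equation}
They are lower semicontinuous. They obey Minkowski's inequality for series and integrals, by the
Hahn--Banach and Fubini theorems. Bounds on finitely many overlapping intervals can be combined by a
partition of unity. For two intervals that overlap in $[a,2a]$, the constant is independent of $a$.

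\begin{lemma}\label{lem:alg}
(a) If $d,d_1,d_2$ are the sides of a possibly degenerate triangle, then
\begin{equation}\label{prod}
\|F_1F_2\|_d\les\big(1+\min(d_1,d_2)\inf I\big)^{-1/4}\|F_1\|_{d_1}\|F_2\|_{d_2}.
\end{equation}
Also $\|F_1F_2\|_*\les\|F_1\|_*\|F_2\|_*$. If $I\subset(0,b]$, then
\begin{equation}\label{shift}
\|F\|_d\les(1+b|d-d'|)^{1/2}\|F\|_{d'} .
\end{equation}
All these constants are absolute.

(b) If $\|F\|_0<\infty$ on a neighborhood of $\lambda_0>0$ and $F(\lambda_0)\ne0$, then
$\|1/F\|_0<\infty$ on a smaller neighborhood.
\end{lemma}

\begin{proof}
(a) Let $g$ be a product of at most six factors $(1+c\lambda)^\alpha$, with $c\ge0$ and $|\alpha|\le1$.
Then $g=\tO(g)$, and $g'$ changes sign at most five times. Hence
\begin{equation}\label{tame}
\|g\|_{S(I)}\les\sup_Ig .
\end{equation}
It suffices to multiply two atoms, say with $\rho_2\le\rho_1$. Put $\rho=\rho_1+\rho_2$, so that
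$\rho\ge\max(d,|s_1+s_2|)$. Since $1+\lambda d_1\le(1+\lambda d)(1+\lambda d_2)$,
\[
\frac{p_{d_1,\rho_1}p_{d_2,\rho_2}}{p_{d,\rho}}\le\frac{2(1+\lambda d_2)^{1/2}}{(1+\lambda\rho_2)^{3/4}}\le\frac2{(1+\lambda d_2)^{1/4}} .
\]
Now \eqref{tame} gives \eqref{prod}. For $\|\cdot\|_*$ take $d=d_1+d_2$. For \eqref{shift} take
$F_2=1$ and $d_2=|d-d'|$, and note that $\|1\|_{d_2}\le\|(1+\lambda d_2)^{1/2}\|_S$.

(b) Let $0\le\zeta\le1$ be smooth, supported near $\lambda_0$ and equal to one near $\lambda_0$. The
Fourier transform of $\zeta$ times a $0$-atom is $O(\la\rho\ra^{-3/4}\la\tau-s\ra^{-2})$. By Fatou's lemma,
$\zeta F$ belongs to the Beurling algebra
\[
\Big\{g:\int\la\tau\ra^{3/4}|\hat g(\tau)|\,d\tau<\infty\Big\}.
\]
Wiener's lemma for this algebra \cite{GRS} says that an element of its unitization with no zero on
$\R\cup\{\infty\}$ is invertible. It applies to $\zeta F+(1-\zeta)F(\lambda_0)$ if the support of $\zeta$ is
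small. The inverse has finite norm $\|\cdot\|_0$ on bounded intervals, since there
$\|e^{i\tau\lambda}\|_0\les\la\tau\ra^{3/4}$.
\end{proof}

At $\lambda=0$ we use the following notion. For $\bullet\in\{0,*\}$, we say that $F$
\emph{tends to $c$ in $\|\cdot\|_\bullet$} if $\|F-c\|_{\bullet,(0,\delta]}\to0$ as $\delta\to0$. Such limits
pass to sums and products. They pass to inverses when $c$ is invertible, by a Neumann series.
They also pass to series and integrals, if the norms of the terms have an integrable majorant; here
one uses $|c|\le\|F\|_\bullet$ and Minkowski's inequality. We refer to this last fact as dominated convergence.

From now on $L=L(\lambda)=\log(2+1/\lambda)$.

\begin{lemma}\label{lem:osc}
Let $\mathcal I=\int_0^\infty e^{it\lambda^2-\eps(\mu+\lambda^2)^2}\lambda F(\lambda)\,d\lambda$. Uniformly in
$\eps>0$, and with norms on $(0,\infty)$, we have $|\mathcal I|\les|t|^{-1}\|F\|_*$ and
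\[
|\mathcal I|\les\frac{\|L^2F\|_d}{|t|\log^2|t|}\qquad\text{if }|t|>2,\ d\le|t|^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $t>0$ and that $F$, respectively $L^2F$, is an atom. The factor containing $\eps$
has bounded $S$ norm and is absorbed in $a$.

For the first bound, rescale to $t=1$. By \eqref{tame}, the integrand is
\[
e^{i(\lambda^2+s\lambda)}\lambda(1+\lambda|s|)^{-1/2}b(\lambda),\qquad\|b\|_S\les1 .
\]
On $[|s|/4,|s|]$ the amplitude has supremum and variation $O(1)$, and van der Corput's lemma applies.
On each of the two remaining intervals, $\lambda/(2\lambda+s)$ is monotone and bounded by one. There
one integration by parts suffices.

For the second bound, use a smooth dyadic partition into the ranges $\lambda\in[\nu/2,2\nu]$, and put
$\tau=t\nu^2$. If $\tau\le1$, the piece is trivially $O(L(\nu)^{-2}\tau/t)$. If $\tau>1$ and
$|s|\notin[t\nu/2,8t\nu]$, then $|2t\lambda+s|\ge t\nu/2$, and two integrations by parts give
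$O(L(\nu)^{-2}\tau^{-1}/t)$. In the remaining case $\nu\rho\ge\tau/2$ and $\nu d\le\tau^{1/2}$. Hence
$p_{d,\rho}(\nu)\les\tau^{-5/8}$, and van der Corput's lemma gives the bound
\[
L(\nu)^{-2}t^{-1/2}\nu\,\tau^{-5/8}=L(\nu)^{-2}\tau^{-1/8}/t .
\]
Since $L(\nu)^{-1}\les(1+|\log\tau|)/\log t$, the sum over $\nu$ is $O(t^{-1}\log^{-2}t)$.
\end{proof}

Besides $r$, $\tilde r$ and $j$, we will need $r_2(s)=\frac i4H_2^{(1)}(s)-\frac1{\pi s^2}$. From the
series in \cite[Chapter 9]{AS}, for bounded $s$,
\begin{equation}\label{small}
r(s)=-\frac1{2\pi}\log s+c_0+\tO(s),\quad\Im c_0=\frac14,\qquad r_2(s)=\frac1{4\pi}+\tO(s).
\end{equation}

\begin{lemma}\label{lem:free}
Uniformly in $a,b,d>0$ and $z\in\R^2$,
\begin{gather}
\|r(\lambda d)\|_{d,[a,\infty)}\les1+\log^-(ad),\label{F1}\\
\|\partial_d[r(\lambda d)]\|_{d,(0,b]}\les b+1/d,\label{F2}\\
\|(\partial^\alpha j)(\lambda z)\|_{|z|,(0,\infty)}\les_\alpha1,\qquad\|r_2(\lambda d)\|_{d,(0,\infty)}\les1.\label{F3}
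\end{gather}
The function $\tilde r$ satisfies \eqref{F1} for $a\ge1$. On any fixed bounded interval, and for some $c>0$,
\begin{equation}\label{F4}
\|\tilde r\|_d\les(1+\log^-d)e^{-cd},\qquad\|\partial_d\tilde r\|_d\les1/d,\qquad\tilde r(\lambda,d)=\tilde r(0,d)+\tO(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a smooth function $g$ on $(0,\infty)$ has the form $c+\tO(s)$ near zero and the form
\[
\sum_{n=-1}^1e^{ins}s^{-1/2}\big(c_n+\tO(1/s)\big)
\]
near infinity. Then $g(\lambda d)$ is a sum of bounded multiples of three atoms with $\rho=d$. By
\eqref{small} and Hankel's expansions \cite{AS}, this applies to $J_n$, $r_2$, $(1-\chi)r$, $(1-\chi)r'$
and $s\chi r'$, where $\chi$ is a smooth cutoff to a neighborhood of zero.

This proves \eqref{F2}. It also proves \eqref{F3}, since $\partial^\alpha j(z)$ is a combination of the
$J_n(|z|)$ with bounded coefficients depending only on $z/|z|$. For \eqref{F1}, it remains to note that
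$(1+s)^{1/2}\chi r$ has $S$ norm $O(1+\log^-(ad))$ on $[ad,\infty)$.

For $\lambda\ge1$, the function $g=(1+\lambda d)^{1/2}\tilde r$ satisfies $|g|\les1+\log^-(\lambda d)$ and
$|\lambda^n\partial_\lambda^ng|\les e^{-\lambda d/2}$ for $n=1,2$. This gives \eqref{F1} for $\tilde r$.
For bounded $\lambda$ we have $|\partial_\lambda^n\tilde r|\les e^{-2cd}$ for $n\ge1$, and
$|\partial_\lambda^n\partial_d\tilde r|\les e^{-2cd}/d$ for $n\ge0$. These give \eqref{F4}.
\end{proof}

\section{Resolvent Expansions at Bounded Energies}\label{sec:exp}

Fix $\Lambda\ge1$; constants may depend on it. In this section norms are taken on $(0,2\Lambda]$ unless
another interval is named. Let $\Omega=\{\lambda\in\Sigma:|\Re\lambda|\le2\Lambda\}$ and
\[
k(x,y)=\min(\ell(x),\ell(y))+\log^-|x-y| .
\]

Choose a smooth radial $\varphi\ge0$, supported in $|x|\le1/(4\Lambda)$, with $\int\varphi=1$. We identify
it with the vector $(\varphi,0)$. Put
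\[
u(x)=\int r(\lambda|x-z|)\varphi(z)\,dz,\qquad h=1+\int u\varphi,\qquad v(x)=h-u(x).
\]
The function $h$ has no zero in $\Omega\setminus\{0\}$. For $\lambda>0$ this follows from
$\Im h=\frac14\hat\varphi(\lambda)^2>0$, and for $\Im\lambda>0$ from $-\Delta\ge0$. The resolvent
corresponding to the perturbation $\varphi\varphi^\top$ is
\[
G_*(x,y)=G_0(x,y)-\frac{u(x)u(y)}hM_{11}.
\]
Thus $G_*=TG_0$, where $T=I-h^{-1}u\varphi^\top=I-G_*\varphi\varphi^\top$ is the inverse of $I+G_0\varphi\varphi^\top$.

We will use the following identity several times. If $K=(I-KX)K_0$ and $K'=K_0'(I-XK')$, then
\begin{equation}\label{diff}
K-K'=(I-KX)(K_0-K_0')(I-XK').
\end{equation}

By \eqref{small}, $h=\frac1{2\pi}L+c+\tO(\lambda)$. Hence $h/L$ and $L/h$ have finite $S$ norms, and
$h$, $\ol h$, $L$ are interchangeable in our estimates. For $R\ge1$, let $I_R^-=(0,2/R]$ and
$I_R^+=[1/R,2\Lambda]$. Then
\begin{equation}\label{hsym}
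\|h\|_{S(I_R^+)}\les\ell(R),\qquad\|1/h\|_{S(I_R^-)}\les\frac1{\ell(R)},\qquad
\|h\,\tO(R\lambda)\|_{S(I_R^-)}\les\ell(R).
\end{equation}
If $\la x\ra\le R$, then \eqref{small} also gives
\begin{equation}\label{v}
v(x)=v_0(x)+\tO(R\lambda)\quad\text{on }I_R^-,\qquad v_0(x)\in\R,\quad|v_0(x)|\les\ell(x).
\end{equation}

\begin{lemma}\label{lem:star}
(a) We have $\|u(x)/h\|_{|x|}\les1$ and
\begin{equation}\label{Gbd}
\|G_*(x,y)\|_{|x-y|}\les k(x,y),\qquad\|\nabla_xG_*(x,y)\|_{|x-y|}\les1+|x-y|^{-1}.
\end{equation}
The same bounds hold for the absolute values, uniformly on $\Omega$.

(b) For $x\ne y$, the kernel $G_*(x,y)$ extends continuously to $\Omega$, and it tends to $G_*(0)(x,y)$ in $\|\cdot\|_0$. Moreover
\begin{equation}\label{sbd}
\|h\,(G_*-G_*(0))(x,y)\|_*\les(\ell(x)+\ell(y))k(x,y),
\end{equation}
and the function inside this norm tends to $-v_0(x)v_0(y)M_{11}$ in $\|\cdot\|_*$. Also
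$|h|^2\Im G_*(x,y)\to\frac14v_0(x)v_0(y)M_{11}$ as $\lambda\downarrow0$.

(c) For $m,m'\in\{0,1\}$,
\begin{equation}\label{Imbd}
\|h^{m+m'}\Im G_*(x,y)\|_{|x-y|}\les\ell(x)^m\ell(y)^{m'}.
\end{equation}
\end{lemma}

\begin{proof}
The lower right entry is real for real $\lambda$ and is covered by \eqref{F4}. So we treat the upper
left entry only, and denote it by $G_*$.

(a) Let $R=\la x\ra$. On $I_R^+$, \eqref{F1} and \eqref{shift} give
\[
\|u(x)\|_{|x|}\les\int\big(1+\log^-(|x-z|/R)\big)\varphi(z)\,dz\les1 .
\]
On $I_R^-$, write $u(x)/h=1-v(x)/h$ and use \eqref{hsym}, \eqref{v} and \eqref{shift}. This proves the bound for $u/h$.

For $G_*$ we may assume $|x|\le|y|$. On $I_R^+$ the bound follows from \eqref{F1} and from
\eqref{prod} for the triangle with vertices $x,0,y$. On $I_R^-$ write
\[
G_*(x,y)=\int\big[r(\lambda|x-y|)-r(\lambda|z-y|)\big]\varphi(z)\,dz+v(x)\frac{u(y)}h .
\]
The numbers $d=|x-y|$, $d'=|z-y|$ and $|y|$ differ by $O(R)$, so the associated norms are equivalent on
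$I_R^-$. The last term has norm $O(\ell(x))$. By \eqref{F2}, the bracket has norm
\[
\les1+|\log(d/d')|\les\ell(x)+\log^-d+\log^-d' .
\]
Integrating in $z$ gives the first bound in \eqref{Gbd}. The second follows from \eqref{F2}, which also
gives $\|\nabla u(x)\|_{|x|}\les1$.

For complex $\lambda$, use the same decompositions according as $|\lambda|R\ge1$ or $|\lambda|R\le1$. The
only facts needed are $|h|\approx L(|\lambda|)$, the expansion \eqref{small}, and the bounds
$|r(s)|\les1+\log^-|s|$ and $|r'(s)|\les1+1/|s|$, all valid in the closed upper half plane. For
$\tilde r$ one uses $\Re\sqrt{2\mu+\lambda^2}\ge\sqrt\mu$.

(b) We have $G_*(x,y)=[r(\lambda|x-y|)-u(x)]+v(y)-v(x)v(y)/h$. This is continuous at $\lambda=0$, with value
\begin{equation}\label{G0star}
G_*(0)(x,y)=\frac1{2\pi}\int\log\frac{|x-z|}{|x-y|}\,\varphi(z)\,dz+v_0(y).
\end{equation}
Now let $R=\max(\la x\ra,\la y\ra)$. On $I_R^-$ the same formula gives
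\[
G_*(x,y)-G_*(0)(x,y)=-v(x)v(y)/h+\tO(R\lambda).
\]
Together with \eqref{hsym} and \eqref{v}, this proves the three limits, and \eqref{sbd} on $I_R^-$.
On $I_R^+$, \eqref{sbd} follows from \eqref{Gbd} and \eqref{hsym}.

(c) Fix $y$. Suppose that $\|f(z)\|_{|z-y|}+\|\lambda^{-1}\nabla f(z)\|_{|z-y|}\le1$ for all $z$. We claim that
\begin{equation}\label{Tbd}
\|h^m(Tf)(x)\|_{|x-y|}\les\ell(x)^m,\qquad m=0,1 .
\end{equation}
For $m=0$ this follows from (a) and \eqref{prod}. Let $m=1$ and $R=\la x\ra$. On $I_R^+$ use
\eqref{hsym}. On $I_R^-$ write
\[
h(Tf)(x)=h\int(f(x)-f(z))\varphi(z)\,dz+v(x)\int f\varphi .
\]
Integrating $\nabla f$ along a segment shows that $f(x)-f(z)$ is $R\lambda$ times a function of bounded
norm. So \eqref{hsym} and \eqref{v} give \eqref{Tbd}. The claim also holds, with the same proof, if all
norms are replaced by $\|\cdot\|_*$.

By \eqref{diff}, $\Im G_*=T\,\Im G_0\,\ol T^\top$. Apply the conjugate of \eqref{Tbd} in the variable $y$ to
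$j(\lambda(x-y))$ and to $(\nabla j)(\lambda(x-y))$, as \eqref{F3} allows. Then apply \eqref{Tbd} in the
variable $x$. This gives \eqref{Imbd}.
\end{proof}

Threshold eigenfunctions need not be integrable, and we have to use their cancellation. The integrals
involving them below converge absolutely for each fixed $\lambda>0$, by \eqref{triv} and Lemma~\ref{lem:thr}.

\begin{lemma}\label{lem:psi}
Let $\psi,\psi'\in\ker(\cH-\mu)$ be real, and let $m\in\{0,1\}$. Then
\begin{equation}\label{psibd}
\begin{gathered}
\|(G_*\sigma_3\psi)(x)\|_*\les1,\qquad\|h^m((\Im G_*)\sigma_3\psi)(x)\|_*\les\ell(x)^m,\\
\|(\sigma_3\psi')^\top(\Im G_*)\sigma_3\psi\|_*\les1 .
\end{gathered}
\end{equation}
For each $x$, the function $(G_*\sigma_3\psi)(x)$ tends to a limit in $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
The second components are handled by \eqref{F4}. Let $f=-(U\psi)_1$. By Lemma~\ref{lem:thr},
$\la y\ra^2|f|\les q$, and the moments of $f$ of orders zero and one vanish. Put
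$B(z)=r(|z|)+\frac1{2\pi}\log|z|$. By \eqref{LS}, \eqref{logpot} and Taylor's formula,
\begin{equation}\label{taylor}
\begin{split}
(G_0\sigma_3\psi)_1(x)&=\lambda^{-2}\int B(\lambda(x-y))f(y)\,dy\\
&=\int\!\!\int_0^1(1-\tau)\big[(y\cdot\nabla)^2B\big](\lambda(x-\tau y))f(y)\,d\tau\,dy .
\end{split}
\end{equation}
Here $B$ is $C^1$, and its Hessian has only a logarithmic singularity. Explicitly,
\[
(y\cdot\nabla)^2B(z)=-\frac{|y|^2}2r(|z|)+\Big(\frac{(y\cdot z)^2}{|z|^2}-\frac{|y|^2}2\Big)r_2(|z|).
\]
Apply $T$ to \eqref{taylor}. The term with $r_2$ is bounded by \eqref{F3} and Lemma~\ref{lem:star}(a). In the
other term, $T$ turns $r(\lambda|x-\tau y|)$ into the upper left entry of $G_*(x,\tau y)$, and
\[
\int|y|^2|f(y)|\int_0^1k(x,\tau y)\,d\tau\,dy\les\int|y|^2|f(y)|\big(\ell(y)+\log^-|y|\big)dy\les1 .
\]
This proves the first bound. The limit exists by dominated convergence.

Write $j_g(x)=\int j(\lambda(x-y))g(y)\,dy$. The imaginary part of \eqref{taylor} reads
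\begin{equation}\label{jpsi}
j_{\psi_1}(x)=\lambda^{-2}j_f(x)=\int\!\!\int_0^1(1-\tau)\big[(y\cdot\nabla)^2j\big](\lambda(x-\tau y))f(y)\,d\tau\,dy .
\end{equation}
By \eqref{F3}, $\|\lambda^{-|\alpha|}\partial^\alpha j_{\psi_1}(x)\|_*\les_\alpha1$. The same is true of $j_\varphi$.
With $f'=-(U\psi')_1$, Fubini's theorem and \eqref{jpsi} give $\int\psi_1'j_{\psi_1}=\lambda^{-2}\int f'j_{\psi_1}$.
Another use of Taylor's formula shows that this has finite norm $\|\cdot\|_*$.

Finally, let $\gamma=\varphi^\top G_*\sigma_3\psi$, and define $\gamma'$ likewise from $\psi'$. Both have finite
norm $\|\cdot\|_*$ by the first bound. From $\Im G_*=T\,\Im G_0\,\ol T^\top$ we get
\begin{align*}
4((\Im G_*)\sigma_3\psi)_1&=T(j_{\psi_1}-\ol\gamma j_\varphi),\\
4(\sigma_3\psi')^\top(\Im G_*)\sigma_3\psi&=\int(\psi_1'-\gamma'\varphi)(j_{\psi_1}-\ol\gamma j_\varphi).
\end{align*}
The remaining bounds follow from \eqref{Tbd} and $\int\psi_1'j_\varphi=\int\varphi j_{\psi_1'}$.
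\end{proof}

We now add all of the potential except for a finite rank operator.

\begin{lemma}\label{lem:G1}
There is a decomposition
\[
U=\varphi\varphi^\top+W+\Phi A\Phi^\top,
\]
where $\Phi=(\Phi_1,\dots,\Phi_n)$ is a row of real test functions and $A$ is a real symmetric invertible
matrix, such that $G_1=\sum_{m\ge0}G_*(-WG_*)^m$ converges. The kernel $G_1$ is symmetric. As a function
of $\lambda$ it is continuous on $\Omega$ and analytic in the interior, and $|G_1|\les k$ on $\Omega$. Moreover
\[
\|G_1(x,y)\|_{|x-y|}\les k(x,y),
\]
and $G_1(x,y)$ tends to $G_1(0)(x,y)$ in $\|\cdot\|_0$. The estimate \eqref{Imbd} and
Lemma~\ref{lem:psi} hold with $G_1$ in place of $G_*$.
\end{lemma}

\begin{proof}
We start with an inequality of the ``3G'' type familiar from potential theory:
\[
\min(k(x,z),k(z,y))\les k(x,y).
\]
To see it, assume $|z-y|\le|x-z|$. If $|z-y|\ge1$, the left side is at most $\min(\ell(x),\ell(y))$.
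Otherwise $\ell(z)\les\ell(y)$ and $|x-z|\ge|x-y|/2$, so that $k(x,z)\les k(x,y)$. It follows that
\begin{equation}\label{3G}
\int k(x,z)|f(z)|k(z,y)\,dz\les\|f\|_\cK\,k(x,y).
\end{equation}

Let $U_0$ be a real symmetric dyadic step function of compact support, with $\|U-U_0\|_\cK\le\eps$. Let
$\Pi$ be the averaging operator over the dyadic squares of side $\delta$. For small $\delta$, the operator
$U_0\Pi-\varphi\varphi^\top$ is real, symmetric and of finite rank. We write it as $\Phi A\Phi^\top$, and then
\[
W=(U-U_0)+U_0(I-\Pi).
\]
For $z$ in the support of $U_0$, let $e_\delta(z,y)=\|((I-\Pi)G_*)(z,y)\|_{|z-y|}$. By \eqref{Gbd} and
\eqref{shift}, $e_\delta\les\sqrt\delta$ if $|z-y|\ge\sqrt\delta$, and always
$e_\delta\les k(z,y)+(\Pi k(\cdot,y))(z)$. Hence $e_\delta(\cdot,y)\to0$ in $L^2(\operatorname{supp}U_0)$, uniformly in $y$.
The functions $k(x,\cdot)$ are bounded in this space.

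Choose first $\eps$ and then $\delta$ small. By \eqref{prod}, \eqref{3G} and the Cauchy--Schwarz inequality,
\[
\|K(x,y)\|_{|x-y|}\le k(x,y)\quad\text{implies}\quad\|(KWG_*)(x,y)\|_{|x-y|}\le\tfrac12k(x,y).
\]
The same holds for absolute values on $\Omega$. So the series converges geometrically in both senses. Each
term is an absolutely convergent integral by \eqref{3G}. Continuity, analyticity and the limit at zero follow
by dominated convergence. For the limit we use $\|\cdot\|_0\les\la x-y\ra^{1/2}\|\cdot\|_{|x-y|}$ to
obtain a majorant.

We have $G_1=(I-G_1W)G_*=G_*(I-WG_1)$, so \eqref{diff} gives
\begin{equation}\label{ImG1}
\Im G_1=(I-G_1W)\,\Im G_*\,(I-W\ol{G_1}).
\end{equation}
Since $\int k(x,z)q(z)\ell(z)^mdz\les\ell(x)^m$ for $m=0,1$, the estimate \eqref{Imbd} carries over to $G_1$.
The first bound in \eqref{psibd} and the limit carry over because $G_1\sigma_3\psi=(I-G_1W)G_*\sigma_3\psi$.
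It follows that $(I-W\ol{G_1})\sigma_3\psi=\sigma_3\psi+e$ with $\|e(z)\|_*\les q(z)$. Inserting this in
\eqref{ImG1} gives the other two bounds.
\end{proof}

The operators $I+G_0\varphi\varphi^\top$ and $I+G_*W$ are invertible on $L^\infty$, with inverses $T$ and
$I-G_1W$. Therefore, for bounded $\psi$, $|g|\les\la x\ra^{-2}$ and $\lambda\in(0,2\Lambda]$,
\begin{equation}\label{equiv}
\psi=G_0(g-U\psi)\iff\psi=G_1(g-\Phi A\Phi^\top\psi).
\end{equation}
If $g$ is a test function, this holds for all $\lambda\in\Omega\setminus\{0\}$. Define the symmetric $n\times n$ matrix
\[
M(\lambda)=A^{-1}+\Phi^\top G_1(\lambda)\Phi .
\]
If $\Im\lambda>0$ and $M(\lambda)$ is invertible, then $\mu+\lambda^2$ is in the resolvent set and
\begin{equation}\label{res}
G=G_1-G_1\Phi M^{-1}\Phi^\top G_1 .
\end{equation}
Indeed, the right side maps a test function $g$ to a bounded solution $\psi$ of \eqref{equiv}. Since
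$g-U\psi\in L^1$, we have $\psi\in L^2$ and $(\cH-\mu-\lambda^2)\psi=\sigma_3g$. A Fredholm operator of index
zero with dense range is invertible. Formula \eqref{res} also gives the boundary values of $G$ at the real
points where $M$ is invertible.

\begin{lemma}\label{lem:ker}
Let $0\le\lambda_0<2\Lambda$. The map $\xi\mapsto\psi=G_1(\lambda_0)\Phi\xi$ is an isomorphism from
$\ker M(\lambda_0)$ onto $\ker(\cH-\mu-\lambda_0^2)$ if $\lambda_0>0$, and onto $\cN$ if $\lambda_0=0$. Its
inverse is $\xi=-A\Phi^\top\psi$. If $\psi$ is an eigenfunction, then for $\lambda\in(0,2\Lambda]$
\begin{equation}\label{key}
G_1\Phi\xi=\psi+(\lambda^2-\lambda_0^2)G_1\sigma_3\psi,\qquad M\xi=(\lambda^2-\lambda_0^2)\Phi^\top G_1\sigma_3\psi .
\end{equation}
For all $\xi,\xi'\in\R^n$, the limit $c(\xi)=\lim_{|x|\to\infty}(G_1(0)\Phi\xi)_1(x)$ exists, and as $\lambda\downarrow0$
\begin{equation}\label{swave}
h\,\xi'^\top(M-M(0))\xi\to-c(\xi')c(\xi)\ \text{ in }\|\cdot\|_*,\qquad|h|^2\xi^\top(\Im M)\xi\to\tfrac14c(\xi)^2 .
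\end{equation}
\end{lemma}

\begin{proof}
We claim that the target space consists of the bounded solutions of $\psi=-G_1(\lambda_0)\Phi A\Phi^\top\psi$.
This gives the isomorphism at once. For $\lambda_0>0$ the claim follows from Lemma~\ref{lem:eig} and
\eqref{equiv}. For $\lambda_0=0$, since $I+G_*(0)W$ is invertible, it suffices to show the following: if
$|f|\les q$, then $G_*(0)f$ is the only bounded solution of
\[
(-\Delta+\mu-\mu\sigma_3+\varphi\varphi^\top)\psi=f .
\]
It is a solution, as one sees by letting $\lambda\to0$. If $f=0$, then $\psi_2=0$ and
$\Delta\psi_1=(\varphi^\top\psi)\varphi$. As in Lemma~\ref{lem:thr}, the right side must have integral zero. So
$\psi_1$ is a constant with $\varphi^\top\psi=0$, that is, $\psi=0$.

The first identity in \eqref{key} follows from \eqref{LS} and \eqref{equiv}. Applying $\Phi^\top$ gives the second.

Let $f_\lambda=(I-WG_1(\lambda))\Phi\xi$, and define $f'_\lambda$ likewise from $\xi'$. Then
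$\|f_\lambda(x)\|_*\les q(x)$, and $f_\lambda(x)$ tends to $f_0(x)$ in $\|\cdot\|_*$. Since
$G_1(0)\Phi\xi=G_*(0)f_0$, \eqref{G0star} and \eqref{tight} give $c(\xi)=\int v_0\,(f_0)_1$. By \eqref{diff},
\[
\xi'^\top(M-M(0))\xi=f_\lambda'^\top(G_*-G_*(0))f_0,\qquad\xi^\top(\Im M)\xi=f_\lambda^\top(\Im G_*)\ol{f_\lambda}.
\]
Now \eqref{swave} follows from Lemma~\ref{lem:star}(b),(c) and dominated convergence, because
\[
\iint q(x)(\ell(x)+\ell(y))k(x,y)q(y)\,dx\,dy\le2\|q\|_\cK^2 .\qedhere
\]
\end{proof}

From here to the end of Section~\ref{sec:high} we assume B2) and that there is no p-wave resonance. Fix
$\lambda_0\in[0,2\Lambda)$. By Lemma~\ref{lem:ker}, $\ker M(\lambda_0)$ has a real basis. We choose a basis
of $\R^n$ in three groups, some of which may be empty.
\begin{enumerate}
\item[1.] The first group spans a complement of $\ker M(\lambda_0)$.
\item[2.] The second is present only if $\lambda_0=0$ and there is an s-wave resonance. It consists of one
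vector $\xi_s\in\ker M(0)$ with $c(\xi_s)\ne0$.
\item[3.] The third corresponds to a real basis $\Psi$ of $\ker(\cH-\mu-\lambda_0^2)$.
\end{enumerate}
The last two groups span $\ker M(\lambda_0)$ because there is no p-wave resonance. After a linear change
of $\Phi$ and $A$, we may assume that this is the standard basis. By B2), the matrix
$\Gamma=\Psi^\top\sigma_3\Psi$ is invertible. Put
\[
D=\diag\big(I,\ h^{-1},\ (\lambda^2-\lambda_0^2)I\big),\qquad N=MD^{-1}.
\]
We call $\lambda_0$ \emph{good} if $\lambda_0>0$, or if $\lambda_0=0$ and every $\psi\in\cN$ is $O(\la x\ra^{-3})$.

\begin{prop}\label{prop:N}
The matrix $N(\lambda)$ has an invertible limit as $\lambda\to\lambda_0$ in $\Omega$. On some interval
$\{\lambda>0:|\lambda-\lambda_0|<\delta\}$ we have $\|N^{-1}\|_*<\infty$, and $\|N^{-1}\|_0<\infty$ if $\lambda_0$
is good. Furthermore, weakly on test functions,
\begin{equation}\label{residue}
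(\lambda_0^2-\lambda^2)G(\lambda)\to\Psi\Gamma^{-1}\Psi^\top\qquad\text{as }\lambda\to\lambda_0\text{ in }\Omega .
\end{equation}
\end{prop}

\begin{proof}
First let $\lambda>0$. By symmetry, $M(\lambda_0)=\diag(M_0,0,0)$ with $M_0$ invertible. The first block column
of $N$ is that of $M$. The second is $h(M-M(0))\xi_s$, and by \eqref{key} the third is $\Phi^\top G_1\sigma_3\Psi$.
Using \eqref{key} again, the bottom right block is
\[
(\Psi+(\lambda^2-\lambda_0^2)G_1\sigma_3\Psi)^\top\sigma_3\Psi=\Gamma+O\big(|\lambda^2-\lambda_0^2|\lambda^{-1/2}\big).
\]
Here we used $|\Psi|\les\la x\ra^{-2}$ and $|G_1(x,y)|\les k(x,y)(\lambda|x-y|)^{-1/2}$. By
Lemmas~\ref{lem:G1} and \ref{lem:ker}, and since $c$ vanishes on the third group when $\lambda_0=0$, the
matrix $N$ has the limit
\begin{equation}\label{Nlim}
\begin{bmatrix}M_0&*&*\\0&-c(\xi_s)^2&*\\0&0&\Gamma\end{bmatrix},
\end{equation}
which is invertible.

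If $\lambda_0=0$, the same lemmas show that this limit is attained in $\|\cdot\|_*$. Hence $\|N^{-1}\|_*<\infty$
near zero. If $\lambda_0$ is good, the second group is empty and $|\Psi|\les\la x\ra^{-3}$. The bound
\[
\|G_1(x,y)\|_0\les\la x-y\ra^{1/2}k(x,y)
\]
then shows that $\|N\|_0<\infty$. For $\lambda_0>0$ we apply Lemma~\ref{lem:alg}(b) to $\det N$. For
$\lambda_0=0$, dominated convergence shows that the limit is attained in $\|\cdot\|_0$, so again $\|N^{-1}\|_0<\infty$.

Now consider a small upper half disc centered at $\lambda_0$. The matrix $N$ is analytic inside, continuous on
the closure except at $\lambda_0$, and $O(|\lambda-\lambda_0|^{-2})$. It has limits at $\lambda_0$ along the real
axis from both sides; for $\lambda_0=0$ use $N(-\lambda)=\ol{N(\lambda)}$. By the Phragm\'en--Lindel\"of
principle, $N$ is bounded. Lindel\"of's theorem then shows that the two limits agree and are attained from
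within the half disc, see \cite[\S5.6]{Tit}.

Finally, $M^{-1}=D^{-1}N^{-1}$ and \eqref{Nlim} give $(\lambda^2-\lambda_0^2)M^{-1}\to\diag(0,0,\Gamma^{-1})$.
Inserting this in \eqref{res} yields \eqref{residue}.
\end{proof}

\section{Proof of Theorem~\ref{thm:osc} for Bounded Energies}

In view of Lemma~\ref{lem:osc}, Theorem~\ref{thm:osc} follows once we know on $(0,\infty)$ that
\begin{equation}\label{goal1}
\|\Im G(x,y)\|_*\les1,
\end{equation}
and, if every $\psi\in\cN$ is $O(\la x\ra^{-3})$, that
\begin{equation}\label{goal2}
\|L^2\Im G(x,y)\|_{|x-y|}\les\ell(x)\ell(y).
\end{equation}
At an embedded eigenvalue, $\Im G$ is understood to be extended by continuity.

\begin{prop}\label{prop:low}
For every $\Lambda\ge1$, these two statements hold on $(0,3\Lambda/2]$.
\end{prop}

\begin{proof}
By compactness it suffices to work on the interval around $\lambda_0\in[0,3\Lambda/2]$ given by
Proposition~\ref{prop:N}. From \eqref{res} we have $G\Phi A=G_1\Phi M^{-1}$, so \eqref{diff} gives
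\[
\Im G=(I-G_1\Phi M^{-1}\Phi^\top)\,\Im G_1\,(I-\Phi\ol M^{-1}\Phi^\top\ol{G_1}).
\]
By symmetry, $M^{-1}=D^{-1}N^{-1}=(N^{-1})^\top D^{-1}$. Define
\[
Y=G_1\Phi(N^{-1})^\top,\qquad Z=(\Im G_1)\Phi\ol D^{-1},\qquad Z_0=D^{-1}(\Im M)\ol D^{-1}.
\]
Then
\begin{equation}\label{four}
\Im G(x,y)=\Im G_1(x,y)-Y(x)\ol{Z(y)}^\top-Z(x)\ol{Y(y)}^\top+Y(x)Z_0\ol{Y(y)}^\top,
\end{equation}
where the products are matrix products.

If $\Phi_i$ belongs to the third group and $\psi$ is the corresponding eigenfunction, then the imaginary part
of \eqref{key} is
\[
(\Im G_1)\Phi_i=(\lambda^2-\lambda_0^2)(\Im G_1)\sigma_3\psi .
\]
Hence the columns of $Z$ are $(\Im G_1)\ol{f_i}$, and the entries of $Z_0$ are $f_i^\top(\Im G_1)\ol{f_{i'}}$,
where $f_i$ equals $\Phi_i$, $h\Phi_i$ or $\sigma_3\psi$ according to its group. The estimates \eqref{Imbd} and
\eqref{psibd} for $G_1$ give
\[
\|\Im G_1(x,y)\|_*+\|Z(x)\|_*+\|Z_0\|_*\les1 .
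\]
For $\lambda_0>0$ one uses $\psi\in L^1$ in place of \eqref{psibd}. Since $\|(G_1\Phi)(x)\|_{|x|}\les1$,
Proposition~\ref{prop:N} gives $\|Y(x)\|_*\les1$. Now \eqref{goal1} follows from \eqref{four}.

If $\lambda_0$ is good, then $\|Y(x)\|_{|x|}\les1$, and all the $f_i$ are independent of $\lambda$ and
$O(\la x\ra^{-3})$. The function $\la y\ra^{1/2}\ell(y)\la y\ra^{-3}$ is integrable. So \eqref{Imbd} for $G_1$ and
\eqref{shift} give
\[
\|L^2Z(x)\|_{|x|}\les\ell(x),\qquad\|L^2Z_0\|_0\les1 .
\]
Using \eqref{prod} for the triangle $x,0,y$ in \eqref{four}, we obtain \eqref{goal2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:osc} for Large Energies, and Stone's Formula}\label{sec:high}

\begin{prop}\label{prop:high}
If $\Lambda$ is large, then $\|\Im G(x,y)\|_{|x-y|,[\Lambda,\infty)}\les1$. For $\lambda\in\Sigma$ with
$|\Re\lambda|\ge\Lambda$, the number $\mu+\lambda^2$ is not an eigenvalue, and $f^\top G(\lambda)g$ is bounded and
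continuous in $\lambda$ for all test functions $f,g$.
\end{prop}

\begin{proof}
In this proof constants do not depend on $\Lambda\ge1$. Put $k_\Lambda(x,y)=1+\log^-(\Lambda|x-y|)$ and
\[
\eps(\Lambda)=\sup_x\int k_\Lambda(x,z)(1+\Lambda|x-z|)^{-1/4}|U(z)|\,dz .
\]
Splitting the integral at $|x-z|=\delta$ and using B1), we see that $\eps(\Lambda)\to0$ as $\Lambda\to\infty$.

For $\lambda$ as in the statement, $|G_0(x,y)|\les k_\Lambda(x,y)(1+\Lambda|x-y|)^{-1/2}$. So
$\|G_0U\|_{L^\infty\to L^\infty}\le\frac12$ if $\Lambda$ is large. By Lemma~\ref{lem:eig} and the argument given
for \eqref{res}, there are no eigenvalues in this region, and $G=\sum_{m\ge0}G_0(-UG_0)^m$. This proves the second claim.

On $[\Lambda,\infty)$, Lemma~\ref{lem:free} gives $\|G_0(x,y)\|_{|x-y|}\les k_\Lambda(x,y)$. Let $K$ be a kernel with
$\|K(x,y)\|_{|x-y|}\le k_\Lambda(x,y)$. Of the two distances $|x-z|$ and $|z-y|$, the longer is at least
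$|x-y|/2$, and \eqref{prod} gains a factor in the shorter. Hence
\[
\|(KUG_0)(x,y)\|_{|x-y|}\les\eps(\Lambda)k_\Lambda(x,y).
\]
Summing the series gives $\|G(x,y)\|_{|x-y|}\les k_\Lambda(x,y)$. The first claim now follows from \eqref{F3},
\eqref{prod} and
\[
\Im G=(I-GU)\,\Im G_0\,(I-U\ol G).\qedhere
\]
\end{proof}

Propositions~\ref{prop:low} and \ref{prop:high} give \eqref{goal1} and \eqref{goal2} on $(0,\infty)$. This
completes the proof of Theorem~\ref{thm:osc}.

\begin{proof}[Proof of Proposition~\ref{prop:stone}]
By Proposition~\ref{prop:N} and $M(-\ol\lambda)=\ol{M(\lambda)}$, the matrix $M$ is invertible in a punctured
neighborhood in $\Omega$ of each point of $(-2\Lambda,2\Lambda)$. Combine this with Lemma~\ref{lem:ker},
Proposition~\ref{prop:high} and the symmetry $\sigma_1\cH\sigma_1=-\cH$. It follows that the eigenvalues
accumulate neither on the essential spectrum nor at infinity. So there are finitely many, each of finite
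multiplicity. Away from them the resolvent, paired with test functions, is continuous up to each side of the real axis.

Let $\Theta(z)=e^{itz-\eps z^2}$ and $\gamma_\eps(\tau)=(4\pi\eps)^{-1/2}e^{-\tau^2/4\eps}$, and let $b$ exceed the
growth rate of the group. Writing the resolvent as a Laplace transform and using Fourier inversion, we get
\[
\int_\R\gamma_\eps(\tau-t)e^{i\tau\cH}d\tau=\frac1{2\pi i}\Big(\int_{\R+ib}-\int_{\R-ib}\Big)\Theta(z)(\cH-z)^{-1}dz .
\]
Pair with test functions and move both contours to the real axis, leaving a small circle around each
eigenvalue. Proposition~\ref{prop:high} justifies this at infinity. An isolated eigenvalue $z$ contributes
$\Theta(\cH)P_z$. Near an eigenvalue $E\ge\mu$, \eqref{residue} says that
\[
(E-z)(\cH-z)^{-1}\to\Psi\Gamma^{-1}\Psi^\top\sigma_3=P_E .
\]
So its circle contributes $\Theta(E)P_E$ as the radius tends to zero. The same holds for $E\le-\mu$.

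The jump of the resolvent at $\mu+\lambda^2$ is $2i\,\Im G(\lambda)\sigma_3$, which is bounded by \eqref{goal1}. The two
half lines therefore contribute $S_\eps(t)+\sigma_1S_\eps(-t)\sigma_1$. Letting $\eps\downarrow0$ gives \eqref{stone}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Necessity of the Threshold Conditions}

The next lemma uses only that $e^{it\cH}$ is a strongly continuous group.

\begin{lemma}\label{lem:soft}
Let $m\in\{0,1\}$, and let $P$ be a finite rank projection on $L^2$. Suppose that for each $g\in C_c^\infty$,
\[
|\la e^{it\cH}(I-P)f,g\ra|\les_gt^{-1}\|w^mf\|_1,\qquad t>2,
\]
and that $P$ commutes with $e^{it\cH}$. Let $\psi_n$ be compactly supported elements of the domain of $\cH$ that
converge to $\psi$ as distributions, and let $e_n=(\cH-\mu)\psi_n$. If
\[
\|e_n\|_2+\|w^me_n\|_1\log(2+\|w^m\psi_n\|_1)\to0,
\]
then $\psi\in L^2$.
\end{lemma}

\begin{proof}
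Let $a_n(t)=\la e^{it(\cH-\mu)}(I-P)\psi_n,g\ra$. Then $a_n'(t)=i\la e^{it(\cH-\mu)}(I-P)e_n,g\ra$. For $t>2$,
integration over $[0,t]$ gives
\[
|a_n(0)|\les\|e_n\|_2+\|w^me_n\|_1\log t+t^{-1}\|w^m\psi_n\|_1 .
\]
Take $t=K(2+\|w^m\psi_n\|_1)$, and let first $n\to\infty$ and then $K\to\infty$. We find that $(I-P)\psi_n\to0$
as distributions. So $P\psi_n\to\psi$, and $\psi$ lies in the finite dimensional range of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\psi$ be a p-wave resonance. By Lemma~\ref{lem:thr}, $|\psi|\les\la x\ra^{-1}$. Since $\psi$ is bounded and
$\Delta\psi\in L^1_{loc}$, we have $\psi\in H^1_{loc}$. Let $\zeta$ be a smooth cutoff to $|x|\approx R$. Testing the
equation against $\zeta^2\psi$ gives
\[
\int\zeta^2|\nabla\psi|^2\les\int\big(|\nabla\zeta|^2+\zeta^2|U|\big)|\psi|^2\les R^{-2}.
\]
Let $\psi_R=\chi(x/R)\psi$, where $\chi\in C_c^\infty$ equals one near the origin. Then $e_R=(\cH-\mu)\psi_R$ is
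supported in $|x|\approx R$ and $\|e_R\|_2\les R^{-2}$. Hence $\|we_R\|_1\les R^{-1}\log^2R$, while
$\|w\psi_R\|_1\les R^2$. Either of \eqref{disp} and \eqref{wdisp} would allow us to apply Lemma~\ref{lem:soft}
with $m=1$. This would give $\psi\in L^2$, a contradiction.

Now suppose that there is no p-wave resonance and that \eqref{wdisp} holds. Then the matrix function
$t\mapsto\Phi^\top e^{it\cH}P_c\sigma_3\Phi$ is integrable. By \eqref{stone}, it is the Fourier transform of a bounded
function of $E$ that vanishes on $(-\mu,\mu)$ and equals $\pi^{-1}\Phi^\top\Im G(\lambda)\Phi$ at $E=\mu+\lambda^2$.
This function must agree a.e.\ with a continuous one, so $\Phi^\top\Im G(\lambda)\Phi\to0$ as $\lambda\downarrow0$.

Take $\lambda_0=0$ in the preceding sections. By \eqref{res}, $A\Phi^\top G\Phi A=A-M^{-1}$, and hence
\[
A\Phi^\top(\Im G)\Phi A=M^{-1}(\Im M)\ol M^{-1}=(N^{-1})^\top Z_0\ol N^{-1}.
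\]
Since $N$ is bounded, $Z_0\to0$. If there were an s-wave resonance, \eqref{swave} would show that one entry of
$Z_0$ tends to $c(\xi_s)^2/4\ne0$. Thus $\cN=\ker(\cH-\mu)$.

Let $\psi$ be a member of the basis $\Psi$, and let $f=-(U\psi)_1$. The corresponding diagonal entry of $Z_0$ is
$(\sigma_3\psi)^\top(\Im G_1)\sigma_3\psi$. Put $X=\varphi\varphi^\top+W$. By \eqref{diff},
$\Im G_1=(I-G_1X)\Im G_0(I-X\ol{G_1})$. Using \eqref{ImG0} and \eqref{jpsi}, the entry therefore equals
\[
\frac14\int_{S^1}\big|\lambda^{-2}\hat f(\lambda\theta)-\hat g_\lambda(\lambda\theta)\big|^2d\theta,\qquad
g_\lambda=(X\ol{G_1}\sigma_3\psi)_1 .
\]
By Lemma~\ref{lem:G1}, $|g_\lambda|\les q$ uniformly in $\lambda$. Hence, uniformly in $\theta$,
\[
\hat g_\lambda(\lambda\theta)-\hat g_\lambda(0)\to0,\qquad
\lambda^{-2}\hat f(\lambda\theta)\to-\frac12\int(\theta\cdot y)^2f(y)\,dy .
\]
As $Z_0\to0$, the last function of $\theta$ is a limit of constants in $L^2(S^1)$, and so it is constant.
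Lemma~\ref{lem:thr} gives $|\psi|\les\la x\ra^{-3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

We construct a positive zero energy solution that is alternately very large and very small. Let
$\eta\in C_c^\infty(0,3)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. Choose $\tau_1\ge1$ and
$\tau_{n+1}\ge\tau_n+3n$, growing so fast that $\omega(e^s)/s\le2^{-n}$ for $s\ge e^{\tau_n}$. Put
\[
b(\tau)=\sum_{n\ge1}(-1)^nn\,\eta\Big(\frac{\tau-\tau_n}n\Big).
\]
Then $b'$ and $b''$ are bounded. With $s=\log|x|$, define $\phi(x)=e^{b(\log s)}$ for $s>1$, and $\phi=1$ otherwise.
Let $V_1=-\Delta\phi/\phi$. For $s>1$,
\[
V_1(x)=-\frac{(b''+b'^2-b')(\log s)}{|x|^2s^2}.
\]
So $V_1$ is smooth and obeys the stated pointwise bound, and $\int\omega(|x|)|V_1|\,dx\les\sum_nn2^{-n}$.

Let $H=-\Delta-V_1$, so that $\cH=\diag(H+\mu,-H-\mu)$. Since $H\phi=0$ and $\phi>0$, we have $H\ge0$, and hence
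$L_-\ge0$. By Kato's theorem \cite{Kato} for potentials that are $o(|x|^{-1})$, $H$ has no positive eigenvalue.

Consider a bounded solution of $H\psi=0$. Its $m$th angular Fourier coefficient is a multiple of $\phi\,y(s)$, where
\[
\frac d{ds}\Big(\phi^2\frac{dy}{ds}\Big)=m^2\phi^2y,\qquad y(s)=e^{|m|s}\quad\text{for }s\le1 .
\]
The function $y$ is positive and nondecreasing, and $\phi$ is unbounded. So $\psi=0$. In particular zero is not an
eigenvalue of $H$. A bounded solution of $(H+2\mu)\psi=0$ equals $(-\Delta+2\mu)^{-1}V_1\psi\in L^2$, and therefore
vanishes. Thus $\cN=\{0\}$, $\cH$ has no eigenvalues, and $P_c=I$.

For odd $n$, let $s_n=e^{\tau_n+n}$ and $\phi_n=\chi(s/s_n)\phi$. Here $0\le\chi\le1$ is smooth, equal to one on
$(-\infty,1]$ and to zero on $[2,\infty)$. On the region $s_n\le s\le2s_n$ we have $\phi=e^{-n}$. Hence
\[
H\phi_n=-e^{-n}|x|^{-2}s_n^{-2}\chi''(s/s_n).
\]
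It follows that
\[
\|H\phi_n\|_1+\|H\phi_n\|_2+\la H\phi_n,\phi_n\ra\les e^{-n}/s_n,\qquad\log(2+\|\phi_n\|_1)\les s_n .
\]
Since $\phi\notin L^2$, Lemma~\ref{lem:soft} with $m=0$, applied to the vectors $(\phi_n,0)$, shows that \eqref{disp} fails.

Finally suppose that \eqref{wdisp} holds. Let $0\le f\in C_c^\infty$ be nonzero, and let $\nu_f$ be its spectral
measure for $H$. Then $\la e^{itH}f,f\ra$ is integrable in $t$, so
\[
\Re\la(H-i\eps)^{-1}f,f\ra=\int_0^\infty\frac E{E^2+\eps^2}\,d\nu_f(E)
\]
is bounded as $\eps\downarrow0$. As $\nu_f(\{0\})=0$, the function $f$ is in the domain of $H^{-1/2}$. Consequently
$|\la f,\phi_n\ra|^2\les\la H\phi_n,\phi_n\ra\to0$. But $\la f,\phi_n\ra\to\int f\phi>0$. So \eqref{wdisp} fails as well. \qed

\end{document}
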